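\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\kk}{\Bbbk}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\su}{\mathsf{su}}
\newcommand{\ainf}{$A_\infty$}
\let\tens\otimes
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{A direct comparison of units in $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lyubashenko and
Manzyuk that unitality, homotopy unitality and the existence of a weak
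unit are equivalent for \ainf-categories over any commutative ring.
It uses neither the Yoneda Lemma nor a differential graded model.
\end{abstract}

\maketitle

\section{Introduction}

\ainf-categories are the many-object version of Stasheff's
\ainf-algebras \cite{Sta}, and they have become a standard language of
Floer theory and of homological algebra. Their axioms say nothing about
identity morphisms, and many natural examples have identities only up to
homotopy.

This phrase has been made precise in three ways. Lyubashenko \cite{Lyu}
asks only for cycles whose action on either side is homotopic to the
identity. Fukaya \cite{Fuk} (see also \cite{FOOO}) asks for an infinite
coherent system of homotopies between such cycles and formally adjoined
strict units. Kontsevich and Soibelman \cite{KS} ask for an
\ainf-retraction from the category with adjoined strict units onto the
original one. Lyubashenko and Manzyuk \cite{LM} proved that the three
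conditions are equivalent over any commutative ring. They pass to a
differential graded model by means of the Yoneda Lemma of
\cite[Appendix~A]{LMq}, and bring the required structures back by two
separate obstruction arguments in mapping cones. We know of no other
proof of this statement in the same generality. Over a field, units can
be made strict using minimal models \cite[Chapitre~3]{LH},
\cite[Section~2]{Sei}. Related comparisons in the setting of
$\infty$-categories and operads are found in \cite[Section~5.4.3]{Lur},
\cite{Mur} and \cite{Tan}.

The proof given here works inside the given \ainf-category and invokes
no result on units. A homotopy unital structure is a solution of one
equation, $\widehat m^{\,2}=-\widehat\nu$, for a cochain $m$ with marked
inputs. The cochain $\nu$ is central for the Gerstenhaber bracket, so
the obstructions to solving the equation are cycles. Up to sign, $\nu$
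also acts as the identity for a second product, and Lyubashenko's axiom
says that $\nu$ is a boundary on words of length at most two. It follows
that the complexes containing the obstructions are contractible. The
weak unit then requires no further construction by induction: it is the
projection along an explicit coideal.

Several ingredients come from earlier work. The cochain $\nu$ and our
complex $C_1$, in the guise of double coderivations, are those of
\cite[Section~4]{LM}, and the easy Proposition~\ref{pro-weak} is proved
as in \cite{LM}. Contracting a bar complex by inserting a unit and
correcting by a geometric series is a classical device; the closest
results we know are those on homotopy unital modules in \cite{AAL}.
Encoding a unit by a coderivation whose square is inner goes back to
Positselski's curved bar construction \cite{Pos}, see also \cite{Bur}.
The induction in Proposition~\ref{pro-m} follows the pattern of the
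higher homotopies of Shamash and Eisenbud \cite[Section~7]{Eis}, and the
pairing of words in Lemma~\ref{lem-split} is of the kind used in
algebraic Morse theory \cite{Sko}.

\section{Preliminaries}

We fix a commutative ring $\kk$. No module is assumed flat or
projective. Our signs are those of \cite{Lyu,LM}: maps of graded modules
stand to the right of their arguments, they are composed from left to
right, and
$(x\tens y)(f\tens g)=(-1)^{|y||f|}(x)f\tens(y)g$.

A \emph{graded quiver} $V$ is a family of $\mathbb Z$-graded
$\kk$-modules $V(X,Y)$ indexed by pairs of objects. All quivers below
have the same set of objects, all maps are the identity on it, and
$(V\tens W)(X,Z)=\bigoplus_YV(X,Y)\tens W(Y,Z)$. Given a \emph{symbol}
$\bu$ of some degree, $\kk\bu$ denotes the quiver freely generated by one
loop $\bu_X$ of that degree at each object. The index $X$ is always
determined by the context and is omitted.

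The quiver $TV=\bigoplus_{\ell\ge0}V^{\tens\ell}$ is spanned by
\emph{words} $a_1\cdots a_\ell$, that is, tensors of composable
homogeneous \emph{letters}. In a quiver such as $V\oplus\kk\bu$, we take
each letter to be either an element of $V$ or the symbol $\bu$. The
comultiplication $(w)\Delta=\sum_{w=xy}x\tens y$, the projection
$\varepsilon$ onto the empty words, and the inclusion of the empty words
make $TV$ an augmented graded cocategory.

A \emph{cochain} on $V$ is a homogeneous map $r\colon TV\to V$ that
vanishes on empty words; $r_\ell$ is its restriction to words of length
$\ell$. Cochains correspond bijectively to coderivations of $TV$
vanishing on empty words, by
\[
(w)\widehat r=\sum_{w=xyz}(-1)^{|r||z|}\,x\cdot(y)r\cdot z .
\]
The graded commutator of $\widehat r$ and $\widehat f$ is the
coderivation corresponding to the \emph{Gerstenhaber bracket}
\[
[r,f]=\widehat r f-(-1)^{|r||f|}\widehat f r .
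\]
If $r$ has odd degree, $\widehat r^{\,2}$ is the coderivation
corresponding to $\widehat r r$.

An \emph{\ainf-category} is a graded quiver $\ca$ with a cochain $b$ of
degree $1$ on the suspension $s\ca=\ca[1]$ such that $\widehat b b=0$, or
equivalently $\widehat b^{\,2}=0$. An \emph{\ainf-functor}
$f\colon\ca\to\cb$ is a morphism of augmented graded cocategories
$Ts\ca\to Ts\cb$ that commutes with $\widehat b$. Its components are the
maps $f_\ell\colon(s\ca)^{\tens\ell}\to s\cb$; in particular
$(a)f=(a)f_1$ and $(aa')f=(aa')f_2+(a)f_1\cdot(a')f_1$ for letters
$a,a'$.

From now on $\ca$ is an \ainf-category and $V=s\ca$.

\section{Definitions}

\begin{definition}
Elements $\bu=\bu_X$ of degree $-1$ are \emph{strict units} for a cochain
$b$ of degree $1$ if
\begin{equation}\label{eq-strict}
(a\bu)b=a,\qquad (\bu a)b=-(-1)^{|a|}a
\end{equation}
for every letter $a$, and $b$ vanishes on every word of length other than
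$2$ that contains $\bu$.
\end{definition}

The two formulas agree for $a=\bu$. The following standard observation
does not presuppose that $\widehat bb=0$.

\begin{lemma}\label{lem-strict}
If $\bu$ are strict units for $b$, then $\widehat bb$ vanishes on every
word containing $\bu$.
\end{lemma}

\begin{proof}
Consider a word $x\bu y$. The case in which $x$ and $y$ are both empty is
clear, so we exclude it. In a non-zero term of $(x\bu y)\widehat bb$, the
operation that receives the displayed $\bu$ is binary. This leaves two
terms. In one, $\bu$ is multiplied with the last letter of $x$, or with
$(y)b$ if $x$ is empty; this term equals $(-1)^{|y|}(xy)b$. In the other,
$\bu$ is multiplied with the first letter of $y$, or with $(x)b$ if $y$
is empty; this term equals $-(-1)^{|y|}(xy)b$.
\end{proof}

\begin{definition}[Lyubashenko {\cite[Definition~7.3]{Lyu}}]
The \ainf-category $\ca$ is \emph{unital} if there are elements
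$\bi=\bi_X\in V(X,X)$ of degree $-1$ with $(\bi)b_1=0$, called
\emph{units}, and maps $h,h'\colon V\to V$ of degree $-1$ such that, for
all letters $a\in V$,
\begin{equation}\label{eq-unit}
\begin{aligned}
a-(a\bi)b_2&=(a)(hb_1+b_1h),\\
a+(-1)^{|a|}(\bi a)b_2&=(a)(h'b_1+b_1h').
\end{aligned}
\end{equation}
\end{definition}

Let $\bu$ be a new symbol of degree $-1$, and extend $b$ to
$V\oplus\kk\bu$ by declaring $\bu$ a strict unit. By
Lemma~\ref{lem-strict}, this defines an \ainf-category
$\ca^\su\supset\ca$.

\begin{definition}[Kontsevich--Soibelman {\cite[Definition~4.2.3]{KS}}]
A \emph{weak unit} of $\ca$ is an \ainf-functor $U\colon\ca^\su\to\ca$
whose restriction to $\ca$ is the identity.
\end{definition}

\begin{proposition}\label{pro-weak}
If $U$ is a weak unit of $\ca$, then $\ca$ is unital with units
$\bi=(\bu)U_1$.
\end{proposition}

\begin{proof}
The $V$-component of the equation $\widehat bU=U\widehat b$, evaluated on
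the words $\bu$, $a\bu$ and $\bu a$, gives $(\bi)b_1=0$ and
\begin{align*}
a-\bigl((a)b_1\cdot\bu\bigr)U_2&=(a\bu)U_2b_1+(a\bi)b_2,\\
-(-1)^{|a|}a+\bigl(\bu\cdot(a)b_1\bigr)U_2&=(\bu a)U_2b_1+(\bi a)b_2 .
\end{align*}
These are equations \eqref{eq-unit} for $(a)h=(a\bu)U_2$ and
$(a)h'=-(-1)^{|a|}(\bu a)U_2$.
\end{proof}

\begin{definition}[Fukaya {\cite[Definition~5.11]{Fuk}}, as stated in
{\cite[Definition~3.5]{LM}}]\label{def-hu}
Let $\bj$ be a symbol of degree $-2$. A \emph{homotopy unital structure}
on $\ca$ is an \ainf-category $(\ca^+,b^+)$ with
$s\ca^+=V\oplus\kk\bu\oplus\kk\bj$ such that
\begin{enumerate}
\item $(\bj)b^+=\bu-\bi$ for some $\bi=\bi_X\in V(X,X)$;
\item $\bu$ are strict units for $b^+$;
\item $b^+=b$ on $TV$;
\item $b^+$ sends every word of length at least $2$ not containing $\bu$
into $V$.
\end{enumerate}
\end{definition}

\begin{theorem}[Lyubashenko--Manzyuk \cite{LM}]\label{thm-main}
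The following conditions on an \ainf-category $\ca$ are equivalent:
\begin{enumerate}
\item[(a)] $\ca$ is unital;
\item[(b)] $\ca$ admits a homotopy unital structure;
\item[(c)] $\ca$ admits a weak unit.
\end{enumerate}
Moreover, for any choice of units $\bi$ in \textup{(a)}, one can arrange
that $(\bj)b^+=\bu-\bi$ in \textup{(b)} and $(\bu)U_1=\bi$ in
\textup{(c)}.
\end{theorem}

Proposition~\ref{pro-weak} is the implication (c)$\Rightarrow$(a). We
prove (a)$\Rightarrow$(b) in Section~\ref{sec-marked} and
(b)$\Rightarrow$(c) in Section~\ref{sec-coideal}.

\section{Marked cochains}\label{sec-marked}

The \emph{weight} of a word in $V\oplus\kk\bj$ is the number of
occurrences of $\bj$ in it. For $n\ge0$, let $C_n$ be the graded module
of cochains on $V\oplus\kk\bj$ that take values in $V$ and vanish on
words of weight other than $n$. If $r\in C_p$ and $f\in C_q$, then
$\widehat rf\in C_{p+q}$. Extending $b$ by zero, we regard it as an
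element of $C_0$; it still satisfies $\widehat bb=0$. Thus each $C_n$ is
a complex with differential
\[
\delta r=[r,b].
\]
(Operators acting on cochains are written on the left.) Define
$\nu\in C_1$ of degree $2$ by
\[
(a\bj)\nu=a,\qquad(\bj a)\nu=-a\qquad(a\in V),
\]
and by zero on all other words.

\begin{lemma}\label{lem-central}
We have $[r,\nu]=0$ for all $r\in C_n$, $n\ge0$.
\end{lemma}

\begin{proof}
For a word $w$, let $w'$ be $w$ with its last letter deleted if that
letter is $\bj$, and $0$ otherwise. Define $w''$ in the same way using
the first letter. In $(w)\widehat\nu$, each maximal block of letters
$\bj$ is shortened by one, with sign $+$ if it has a left neighbour and
with sign $-$ if it has a right neighbour. Interior blocks therefore
contribute nothing, and $(w)\widehat\nu=w'-w''$. On the other hand,
\[
(w)\widehat r\nu=\bigl((w')r\cdot\bj\bigr)\nu+\bigl(\bj\cdot(w'')r\bigr)\nu
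=(w')r-(w'')r=(w)\widehat\nu r.\qedhere
\]
\end{proof}

We now introduce the second product. Let $\bj'$ be another symbol of
degree $-2$, and extend all cochains by zero to words containing $\bj'$.
For $f\in C_1$, let $f'$ be the same cochain with $\bj'$ in the role of
$\bj$. Fix $n\ge1$, and let $D$ be the map on words of weight $n$ that
inserts $\bj'$ just before the first $\bj$:
\[
(x\bj y)D=x\bj'\bj y\qquad(x\in TV).
\]
For $r\in C_n$ and $f\in C_1$, put
\[
r*f=D\,[r,f']\in C_n .
\]
This cochain has degree $|r|+|f|-2$.

\begin{lemma}\label{lem-product}
The product $*$ has the following properties.
\begin{enumerate}
\item[(i)] $\delta(r*f)=r*\delta f+(-1)^{|f|}(\delta r)*f$.
\item[(ii)] $r*\nu=-r$.
\item[(iii)] If $f$ vanishes on words of length $\le2$ and $r$ vanishes
on words of length $<\ell$, then $r*f$ vanishes on words of length
$\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
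(i) Put $p=[r,f']$. We have $\widehat bD=D\widehat b$, because $b$
absorbs no symbols and $\bj'$ has even degree. On words of weight $n$ we
have $\widehat{Dp}=D\widehat p$, because $p$ has to absorb all $n+1$
symbols. Hence $[Dp,b]=D[p,b]$. Now apply the Jacobi identity
$[p,b]=[r,[f',b]]+(-1)^{|f|}[[r,b],f']$.

(ii) Evaluate $[r,\nu']=\widehat r\nu'-\widehat{\nu'}r$ on $x\bj'\bj y$.
If $x$ is not empty, $\widehat r$ produces words of length at least $3$,
which $\nu'$ kills, while $\widehat{\nu'}$ produces $x\bj y$. If $x$ is
empty, $\widehat{\nu'}$ gives $0$, while $\widehat r\nu'$ gives
$(\bj'\cdot(\bj y)r)\nu'$. In both cases the value is $-(x\bj y)r$.

(iii) When $r*f$ is evaluated on a word of length $k$, the lengths of the
inputs of $r$ and $f'$ add up to $k+2$ in each term. A non-zero term thus
requires $k+2\ge\ell+3$.
\end{proof}

For the rest of this section, $\ca$ is unital and $\bi,h,h'$ are as in
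\eqref{eq-unit}.

\begin{lemma}\label{lem-contract}
For each $n\ge1$ there is an operator $K$ of degree $-1$ on $C_n$ with
$\delta K+K\delta=1$. For $n=1$, the cochain $K\nu$ sends $\bj$ to $\bi$.
\end{lemma}

\begin{proof}
Define $g\in C_1$ of degree $1$ by
\[
(\bj)g=-\bi,\qquad(a\bj)g=-(a)h,\qquad(\bj a)g=(a)h'\qquad(a\in V),
\]
and by zero on longer words. The cochain
$\delta g=\widehat gb+\widehat bg$ sends
\begin{align*}
\bj&\mapsto-(\bi)b_1=0,\\
a\bj&\mapsto-(a\bi)b_2-(a)(hb_1+b_1h)=-a,\\
\bj a&\mapsto-(-1)^{|a|}(\bi a)b_2+(a)(h'b_1+b_1h')=a .
\end{align*}
Thus $\delta g+\nu$ vanishes on words of length $\le2$. Put
\[
Hr=r*g,\qquad Nr=-r*(\delta g+\nu).
\]
By (i) and (ii) of Lemma~\ref{lem-product},
\[
\delta Hr+H\delta r=r*\delta g=r-Nr .
\]
In particular, $1-N$ commutes with $\delta$. By (iii), $N^kr$ vanishes on
words of length $\le k$. So $1-N$ has the inverse $\sum_{k\ge0}N^k$, the
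sum being finite on each word, and $K=H(1-N)^{-1}$ satisfies
$\delta K+K\delta=1$.

Let $n=1$. Since $\nu$ vanishes on words of length $1$, property (iii)
shows that $r=(1-N)^{-1}\nu$ agrees with $\nu$ on words of length $\le2$.
Therefore $K\nu=r*g$ sends $\bj$ to
\[
\bigl(\bj'\cdot(\bj)r\bigr)g'-\bigl((\bj')g'\cdot\bj\bigr)r
=(\bi\bj)\nu=\bi.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro-m}
There is a cochain $m=\sum_{n\ge0}m^{(n)}$ of degree $1$, with
$m^{(n)}\in C_n$, such that
\[
m^{(0)}=b,\qquad(\bj)m=-\bi,\qquad\widehat mm+\nu=0 .
\]
\end{proposition}

\begin{proof}
Let $n\ge1$. Suppose that $m=m^{(0)}+\dots+m^{(n-1)}$ has been chosen so
that $z=\widehat mm+\nu$ has no components of weight less than $n$. For
$n=1$ this holds with $m=b$ and $z=\nu$. The coderivation
$\widehat z=\widehat m^{\,2}+\widehat\nu$ commutes with $\widehat m$, by
Lemma~\ref{lem-central}. The weight $n$ component of the equation
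$[z,m]=0$ reads $\delta z^{(n)}=0$. Put
\[
m^{(n)}=-Kz^{(n)} .
\]
Adding $m^{(n)}$ to $m$ changes $z$ by $\delta m^{(n)}=-z^{(n)}$ and by
terms of higher weight, so the induction continues. Finally,
$m^{(1)}=-K\nu$ sends $\bj$ to $-\bi$.
\end{proof}

\begin{theorem}\label{thm-hu}
A unital \ainf-category with units $\bi$ admits a homotopy unital
structure with $(\bj)b^+=\bu-\bi$.
\end{theorem}

\begin{proof}
Let $\partial$ be the cochain that sends $\bj$ to $\bu$ and all other
words to $0$. On words without $\bu$ put $b^+=m+\partial$, and on words
with $\bu$ define $b^+$ by declaring $\bu$ a strict unit. Conditions
(1)--(4) of Definition~\ref{def-hu} hold by construction.

By Lemma~\ref{lem-strict}, it suffices to check $\widehat{b^+}b^+=0$ on a
word $w$ without $\bu$. Every word occurring in $(w)\widehat m$ is free
of $\bu$ and contains a letter of $V$, so
$(w)\widehat mb^+=(w)\widehat mm$. Every word occurring in
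$(w)\widehat\partial$ contains $\bu$, so $(w)\widehat\partial b^+=0$
unless $w$ has length $2$. By \eqref{eq-strict}, $\widehat\partial b^+$
sends $a\bj$ to $a$, $\bj a$ to $-a$, and $\bj\bj$ to $\bj-\bj=0$. Thus
$(w)\widehat\partial b^+=(w)\nu$, and
\[
(w)\widehat{b^+}b^+=(w)(\widehat mm+\nu)=0.\qedhere
\]
\end{proof}

\section{A differential graded coideal}\label{sec-coideal}

Let $(\ca^+,b^+)$ be any homotopy unital structure on $\ca$, with
$(\bj)b^+=\bu-\bi$. Write $T=Ts\ca^+$ and $d=\widehat{b^+}$. Sorting words
by the last symbol they contain, we obtain
\[
T=TV\oplus J\oplus J',
\]
where $J$ is spanned by the words $x\bj y$ and $J'$ by the words $x\bu y$,
with $x\in T$ and $y\in TV$.

\begin{lemma}\label{lem-split}
We have $T=TV\oplus J\oplus(J)d$.
\end{lemma}

\begin{proof}
It suffices to show that the map $\psi\colon J\to J'$, given by $d$
followed by the projection onto $J'$, is bijective. Consider the terms of
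$(x\bj y)d$, with $y\in TV$. Those in which $b^+$ acts inside $x$ or
inside $y$ lie in $J$. The term in which $b^+$ acts on the displayed
$\bj$ alone is $(-1)^{|y|}x(\bu-\bi)y$. If $b^+$ acts on a longer subword
containing the displayed $\bj$, the result has fewer symbols than
$x\bj y$, by conditions (2) and (4) of Definition~\ref{def-hu}. Hence
\[
(x\bj y)\psi=(-1)^{|y|}x\bu y+(\text{words with fewer symbols}).
\]
The leading term defines an isomorphism $J\to J'$ that preserves the
number of symbols, so $\psi$ is bijective as well.
\end{proof}

\begin{theorem}\label{thm-weak}
A homotopy unital \ainf-category with $(\bj)b^+=\bu-\bi$ admits a weak
unit $U$ with $(\bu)U_1=\bi$.
\end{theorem}

\begin{proof}
Put $I=J\oplus(J)d$, and let $P\colon T\to TV$ be the projection along
$I$. Both $I$ and $TV$ are stable under $d$, so $dP=P\widehat b$.

However a word $x\bj y$ with $y\in TV$ is cut in two, the piece
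containing the displayed $\bj$ lies in $J$. Thus
$(J)\Delta\subset J\tens T+T\tens J$. Since $d$ is a coderivation, it
follows that $(I)\Delta\subset I\tens T+T\tens I$. Also
$(I)\varepsilon=0$. Consequently
\[
\Delta(P\tens P)=P\Delta,\qquad P\varepsilon=\varepsilon,
\]
because in each equation the two sides vanish on $I$ and agree on $TV$.

So $P$ is an \ainf-functor $\ca^+\to\ca$ that is the identity on $\ca$.
By conditions (2) and (3), $\ca^+$ contains $\ca^\su$, and the
restriction $U$ of $P$ to $\ca^\su$ is a weak unit. Since
$\bu-\bi=(\bj)d$ lies in $I$, we have $(\bu)U_1=\bi$.
\end{proof}

\section{Summary}

Theorem~\ref{thm-hu}, Theorem~\ref{thm-weak} and
Proposition~\ref{pro-weak} give the implications
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a), each with the same
elements $\bi$. This proves Theorem~\ref{thm-main}. Once $\bi$, $h$ and
$h'$ are given, the construction of $b^+$ and $U$ involves no further
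choices.

\end{document}
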